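\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}[theorem]

\DeclareMathOperator{\dist}{dist}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\claimproof}{\noindent\emph{Proof of claim.} }
\newcommand{\smallqed}{{\tiny ($\Box$)}}

\begin{document}

\title{Order, diameter and metric dimension of tree-like graphs\\[2mm]
\large A short proof through the median of three bags}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of vertices resolves a graph if no two vertices have the same distances to all its elements. Beaudou, Dankelmann, Foucaud, Henning, Mary and Parreau proved that a graph with diameter $d$, a resolving set of size $k$, and a tree decomposition of width $w$ and length $\ell$ has order $n=\cO(kd^2(2\ell+1)^{3w+1})$. We prove the stronger inequality $n\leq(2k-3)(d+1)^2(2\ell+1)^{2w}$, for $k\geq 2$, by a short induction that uses only one fact about trees: any three nodes have a median. We also write out a short proof of their bound for $K_t$-minor-free graphs. Together, the two arguments give $n=\cO(kd^2(11\ell)^{w-1})$.
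\end{abstract}

\section{Introduction}

Resolving sets, which go back to Slater~\cite{S75} and to Harary and Melter~\cite{HM76}, are sets of landmarks from which every vertex of a graph can be located by measuring distances. If there are few landmarks and all distances are small, then the graph is small too. How small it must be depends on its structure.

The purpose of this note is to give a simple proof of the main theorem of Beaudou, Dankelmann, Foucaud, Henning, Mary and Parreau~\cite{BDFHMP}, which answers this question in terms of tree decompositions.

\bigskip

\noindent\textbf{Concepts and definitions.} Graphs are finite, simple and connected, and have at least two vertices. We write $\dist(u,v)$ for the distance between two vertices, and $\dist(v,X)$ for the least distance from $v$ to a vertex of $X$.

\begin{definition}
Let $A$ be a set of vertices of a graph $G$ of order $n$. The \emph{profile} of a vertex $v$ on $A$ is the vector $(\dist(v,a))_{a\in A}$. We denote by $p(A)$ the number of different profiles that the vertices of $G$ have on $A$. The set $A$ is \emph{resolving} if $p(A)=n$, and the least size of such a set is the \emph{metric dimension} of $G$.
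\end{definition}

Clearly $p(A)\leq p(A\cup B)\leq p(A)\,p(B)$ for all sets $A$ and $B$.

\bigskip

\noindent\textbf{Previous work.} Let $G$ have order $n$, diameter $d$ and a resolving set of size $k$. In general $n$ can be exponential in $k$, and its maximum was determined by Hernando et al.~\cite{HMPSW}. If $G$ has a tree decomposition of width $w$ and length $\ell$, then Theorem~4 of~\cite{BDFHMP} states that
\begin{equation}\label{eq:old}
n=\cO\bigl(kd^2(2\ell+1)^{3w+1}\bigr).
\end{equation}
The proof there takes a reduced, rooted decomposition and extracts a subtree spanning the landmarks. It cuts this subtree into threads, bounds the number of bags containing a given vertex along a thread, and follows a shortest path to bound the length of each thread. It then counts the vertices hanging from each bag. The same paper proves that $n\leq(dk+1)^{t-1}+1$ if $G$ is $K_t$-minor-free.

Joret and Rambaud~\cite{JR} recast such results as bounds on the number of profiles, and obtained $n=\cO_w(kd^{2w})$ for treewidth $w$ using weak colouring numbers. Beaudou, Bok, Foucaud, Quiroz and Raymond~\cite{BBFQR} improved this to the optimal $\cO_w(kd^{w+1})$, and theirs is the work closest to ours. They construct at most $2k$ pairs of bags such that every vertex is separated from the landmarks by one of the pairs. Together with the count of profiles on a bag from~\cite{BDFHMP}, their construction yields $n\leq 2k(d+1)^2(2\ell+1)^{2w}$. This consequence is not stated in~\cite{BBFQR}, but it is the shortest earlier route to~\eqref{eq:old} that we know.

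That route roots the tree, marks the top bag of each landmark, and closes the marked set under least common ancestors. A lemma from~\cite{FLMS} bounds the size of the closure and shows that each remaining component has at most two neighbours. One then shows that two such neighbours are consecutive ancestors in the closure, so that there are few pairs, and checks by cases that the pairs separate as required.

\bigskip

\noindent\textbf{Our results and organization of the note.} In Section~\ref{sec:td} we prove~\eqref{eq:old}, with exponent $2w$ in place of $3w+1$. The proof is self-contained. From~\cite{BDFHMP} we keep two elementary observations, which we reprove: a bag carries few profiles, and the distances to a separator determine the distances to everything behind it. The reduction to pairs of bags is the idea of~\cite{BBFQR}.

Our contribution is to obtain this reduction without constructing any family of separators. We count profiles on an arbitrary union of bags, rather than on the resolving set. A separating bag can then just be added to the union, and one split at the median of \emph{any} three bags completes an induction. No root, closure lemma or analysis of threads is needed, and neither the graph nor its decomposition is ever modified.

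Section~\ref{sec:vc} is a complement, not needed for~\eqref{eq:old}. It gives a short proof of the bound for $K_t$-minor-free graphs, based on Voronoi cells as used by Browne and Chang~\cite{BC}, and then lowers the exponent of $\ell$ to $w-1$. Section~\ref{sec:conclusion} lists two open questions.

\section{Graphs with a tree decomposition of given width and length}\label{sec:td}

\begin{definition}[\cite{RS,DG}]
A \emph{tree decomposition} of $G$ is a tree $T$ whose nodes carry nonempty subsets of $V(G)$, called \emph{bags}, such that the bags containing any given vertex form a nonempty subtree, and any two adjacent vertices share a bag. Its \emph{width} is the largest size of a bag minus one. Its \emph{length} is the largest distance in $G$ between two vertices of a common bag.
\end{definition}

As usual, we identify a node with its bag. The bags that meet a given path of $G$ form a subtree of $T$, because the subtrees of consecutive vertices intersect. So if a bag $Y$ lies on the path of $T$ between bags $X$ and $Z$ (ends included), then every path of $G$ from $v\in X$ to $a\in Z$ meets $Y$, and therefore
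\begin{equation}\label{eq:sep}
\dist(v,a)=\min_{y\in Y}\bigl(\dist(v,y)+\dist(y,a)\bigr).
\end{equation}

\begin{theorem}\label{thm:main}
Let $G$ be a graph of order $n$ and diameter $d$, with a tree decomposition $T$ of width $w$ and length $\ell$. If $G$ has a resolving set of size $k\geq 2$, then
\[
n\leq(2k-3)(d+1)^2(2\ell+1)^{2w}.
\]
\end{theorem}

When $k=1$ we trivially have $n\leq d+1$. Thus $n\leq 8kd^2(2\ell+1)^{2w}$ for every $k$, which implies~\eqref{eq:old}.

\begin{proof}
Let $N$ be the maximum of $p(X\cup Z)$ over all bags $X$ and $Z$, equal or not.

\begin{claim}\label{clm:median}
If $A$ is the union of $m\geq 2$ bags $X_1,\dots,X_m$, not necessarily distinct, then $p(A)\leq(2m-3)N$.
\end{claim}

\claimproof
We use induction on $m$, the case $m=2$ being the definition of $N$. For $m\geq3$, let $Y$ be the median of $X_1,X_2,X_3$, that is, the node common to the three paths of $T$ joining them in pairs. No component of $T-Y$ contains two of $X_1,X_2,X_3$. Hence $T$ is the union of three subtrees $T_1,T_2,T_3$ that pairwise share only the node $Y$, with $X_i$ in $T_i$. (A subtree may consist of $Y$ alone.)

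Assign each of $X_1,\dots,X_m$ to one of these subtrees containing it, with $X_i$ assigned to $T_i$ for $i\leq3$. If $T_i$ receives $m_i$ bags, then $m_1+m_2+m_3=m$ and $1\leq m_i\leq m-2$. Let $A_i$ be the union of these $m_i$ bags and $Y$.

Consider the vertices $v$ that lie in a bag of $T_i$. Each $a\in A\setminus A_i$ lies in a bag of another subtree, so~\eqref{eq:sep} holds for $v$ and $a$. As $Y\subseteq A_i$, the profile of $v$ on $A_i$ determines its profile on $A$. These vertices therefore have at most $p(A_i)$ profiles on $A$. Since $A_i$ is a union of $m_i+1$ bags and $2\leq m_i+1<m$, induction gives
\[
p(A)\leq\sum_{i=1}^3p(A_i)\leq\sum_{i=1}^3(2m_i-1)N=(2m-3)N.\quad\text{\smallqed}
\]

A resolving set of size $k$ is contained in a union of $k$ bags, so $n\leq(2k-3)N$. To bound $N$, fix a vertex $x$ in a bag $X$. There are at most $d+1$ values for $\dist(v,x)$, and the distance from $v$ to each of the at most $w$ other vertices of $X$ differs from $\dist(v,x)$ by at most $\ell$. Hence $p(X)\leq(d+1)(2\ell+1)^w$. Since $p(X\cup Z)\leq p(X)\,p(Z)$, we get $N\leq(d+1)^2(2\ell+1)^{2w}$.
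\end{proof}

The two corollaries of~\eqref{eq:old} given in~\cite{BDFHMP} follow, again with smaller exponents. (See~\cite{BBFQR} for further improvements in both cases.)

\begin{corollary}
Let $G$ have order $n$, diameter $d$, treewidth $w$ and a resolving set of size $k\geq2$. Then $n\leq(2k-3)(d+1)^{2w+2}$. If $G$ is chordal, then $n\leq(2k-3)(d+1)^2\,9^w$ and $w<2^k$.
\end{corollary}

\begin{proof}
In a decomposition of width $w$, two bags cover at most $2w+2$ vertices. So $N\leq(d+1)^{2w+2}$ in Claim~\ref{clm:median}. A chordal graph has a tree decomposition whose bags are cliques~\cite{G74}, and this decomposition has width $w$ and length~$1$. Finally, the distances from a landmark to the vertices of a clique take at most two values, so $w+1\leq2^k$.
\end{proof}

\section{Balls and VC dimension}\label{sec:vc}

The \emph{ball} $B(c,r)$ is the set of vertices at distance at most $r$ from $c$. A family $\mathcal F$ of sets \emph{shatters} a set $J$ if every subset of $J$ equals $F\cap J$ for some $F\in\mathcal F$. We use the following classical result.

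\begin{lemma}[Sauer--Shelah Lemma~\cite{Sa72,Sh72}]\label{lem:sauer}
A family of subsets of $\{1,\dots,q\}$ that shatters no set of size $t$ has at most $\sum_{i=0}^{t-1}\binom qi$ members.
\end{lemma}

\subsection{$K_t$-minor-free graphs}

The next proposition follows from Theorem~18 of~\cite{BDFHMP}. That theorem is proved by an analysis of intersecting paths, which descends from the work of Chepoi, Estellon and Vax\`es~\cite{CEV} and of Bousquet and Thomass\'e~\cite{BT}. Contracting Voronoi cells is quicker. We claim no novelty for this construction, which Browne and Chang~\cite{BC} use to build support graphs for families of balls.

\begin{proposition}\label{prop:balls}
Let $t\geq3$, and let $B_1,\dots,B_q$ be balls of a $K_t$-minor-free graph $G$. As $v$ ranges over $V(G)$, the set $\{j\colon v\in B_j\}$ takes at most $\sum_{i=0}^{t-1}\binom qi$ values.
\end{proposition}

\begin{proof}
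Otherwise, by Lemma~\ref{lem:sauer}, we may assume that these sets shatter $\{1,\dots,t\}$. We keep only these $t$ indices. For distinct $i$ and $j$, some vertex $x_{ij}$ lies in $B_i$ and $B_j$ and in no other of the $t$ balls. Write $B_i=B(c_i,r_i)$ and $f_i(v)=\dist(v,c_i)-r_i$. Partition $V(G)$ into cells $C_1,\dots,C_t$ by putting $v$ in $C_i$ if $i$ is the least index minimizing $f_i(v)$.

At each step of a shortest path towards $c_i$, the function $f_i$ drops by one, while any $f_h$ drops by at most one. So $f_h-f_i$ never decreases along such a path. We use this three times.
\begin{itemize}
\item Given $h\neq i$, choose $j\notin\{h,i\}$. Then $f_h-f_i$ is positive at $x_{ij}$, hence at $c_i$. Thus $c_i\in C_i$.
\item A shortest path from a vertex of $C_i$ to $c_i$ stays in $C_i$. Thus $C_i$ is connected.
\item For $h\notin\{i,j\}$, the function $f_h-f_i$ is positive all along a shortest path from $x_{ij}$ to $c_i$. So this path stays in $C_i\cup C_j$, and likewise for a shortest path from $x_{ij}$ to $c_j$. Thus some edge joins $C_i$ to $C_j$.
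\end{itemize}
Contracting the cells gives a $K_t$ minor, a contradiction.
\end{proof}

\begin{theorem}[{\cite[Theorem~17]{BDFHMP}}]
A $K_t$-minor-free graph with diameter $d$ and a resolving set $S$ of size $k$ has at most $(dk+1)^{t-1}$ vertices.
\end{theorem}

\begin{proof}
The graph has an edge, so $t\geq3$. Consider the $dk$ balls $B(s,r)$ with $s\in S$ and $0\leq r<d$. Knowing which of them contain $v$ determines the profile of $v$ on $S$, and hence $v$. By Proposition~\ref{prop:balls}, the order is at most $\sum_{i=0}^{t-1}\binom{dk}{i}\leq(dk+1)^{t-1}$.
\end{proof}

\subsection{Back to tree decompositions}

As in~\cite{BBFQR}, the Sauer--Shelah Lemma gives a better count of the profiles on two bags. To make use of the length, we apply it within windows of $2\ell$ consecutive radii.

\begin{theorem}\label{thm:sharp}
Under the hypotheses of Theorem~\ref{thm:main}, we have $n\leq1000\,kd^2(11\ell)^{w-1}$.
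\end{theorem}

\begin{proof}
Note that $w\geq1$ and $1\leq\ell\leq d$, and that $G$ is $K_{w+2}$-minor-free since it has treewidth at most $w$. Fix two bags $X$ and $Z$, and sort the vertices $v$ into classes according to the pair
\[
(a,b)=\bigl(\lfloor\dist(v,X)/\ell\rfloor,\ \lfloor\dist(v,Z)/\ell\rfloor\bigr).
\]
There are at most $(d/\ell+1)^2\leq4d^2/\ell^2$ classes. In class $(a,b)$ we have $a\ell\leq\dist(v,x)<(a+2)\ell$ for all $x\in X$, and $b\ell\leq\dist(v,z)<(b+2)\ell$ for all $z\in Z$. So within a class, the profile on $X\cup Z$ is determined by membership in a fixed list of at most $q=4(w+1)\ell$ balls. By Proposition~\ref{prop:balls} and a standard estimate, the number of profiles in a class is at most
\[
\sum_{i=0}^{w+1}\binom qi\leq\Bigl(\frac{eq}{w+1}\Bigr)^{w+1}=(4e\ell)^{w+1}.
\]
Hence $N\leq64e^2d^2(4e\ell)^{w-1}\leq500\,d^2(11\ell)^{w-1}$, and Claim~\ref{clm:median} gives the result.
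\end{proof}

\section{Conclusion}\label{sec:conclusion}

For fixed $w$, Theorem~\ref{thm:sharp} gives $n=\cO_w(kd^2\ell^{w-1})$. This is tight for $w=1$, by the extremal trees of~\cite{BDFHMP}. Since $\ell\leq d$, it also recovers the bound $\cO_w(kd^{w+1})$ of~\cite{BBFQR}, which is tight by a construction from~\cite{JR}. Is it tight for every $w$ when $\ell$ is much smaller than $d$?

For $K_t$-minor-free graphs, the bound $\cO_t(kd^{3t-3})$ of~\cite{BBFQR} is linear in $k$, but its proof goes through generalized colouring numbers. Can an induction like that of Claim~\ref{clm:median} give a linear bound for these graphs, or even the bound $\cO_t(kd^{t-1})$?

\begin{thebibliography}{99}

\bibitem{BBFQR} L.~Beaudou, J.~Bok, F.~Foucaud, D.~A.~Quiroz and J.-F.~Raymond. Profile and neighbourhood complexity of graphs excluding a minor and tree-structured graphs. arXiv:2501.08895.

\bibitem{BDFHMP} L.~Beaudou, P.~Dankelmann, F.~Foucaud, M.~A.~Henning, A.~Mary and A.~Parreau. Bounding the order of a graph using its diameter and metric dimension: a study through tree decompositions and VC dimension. \emph{SIAM J. Discrete Math.} 32(2):902--918, 2018. arXiv:1610.01475.

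\bibitem{BT} N.~Bousquet and S.~Thomass\'e. VC-dimension and Erd\H{o}s--P\'osa property. \emph{Discrete Math.} 338:2302--2317, 2015.

\bibitem{BC} R.~Browne and H.-C.~Chang. Single-criteria metric $r$-dominating set problem via minor-preserving support. \emph{Proc. SoCG 2026}, LIPIcs 367, article 24. arXiv:2604.00219.

\bibitem{CEV} V.~Chepoi, B.~Estellon and Y.~Vax\`es. Covering planar graphs with a fixed number of balls. \emph{Discrete Comput. Geom.} 37:237--244, 2007.

\bibitem{DG} Y.~Dourisboure and C.~Gavoille. Tree-decompositions with bags of small diameter. \emph{Discrete Math.} 307:2008--2029, 2007.

\bibitem{FLMS} F.~V.~Fomin, D.~Lokshtanov, N.~Misra and S.~Saurabh. Planar $\mathcal F$-deletion: approximation, kernelization and optimal FPT algorithms. \emph{Proc. FOCS 2012}, 470--479.

\bibitem{G74} F.~Gavril. The intersection graphs of subtrees in trees are exactly the chordal graphs. \emph{J. Combin. Theory Ser. B} 16:47--56, 1974.

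\bibitem{HM76} F.~Harary and R.~A.~Melter. On the metric dimension of a graph. \emph{Ars Combin.} 2:191--195, 1976.

\bibitem{HMPSW} C.~Hernando, M.~Mora, I.~M.~Pelayo, C.~Seara and D.~R.~Wood. Extremal graph theory for metric dimension and diameter. \emph{Electron. J. Combin.} 17(1):R30, 2010.

\bibitem{JR} G.~Joret and C.~Rambaud. Neighborhood complexity of planar graphs. \emph{Combinatorica} 44, 2024. arXiv:2302.12633.

\bibitem{RS} N.~Robertson and P.~D.~Seymour. Graph minors II. Algorithmic aspects of tree-width. \emph{J. Algorithms} 7:309--322, 1986.

\bibitem{Sa72} N.~Sauer. On the density of families of sets. \emph{J. Combin. Theory Ser. A} 13:145--147, 1972.

\bibitem{Sh72} S.~Shelah. A combinatorial problem; stability and order for models and theories in infinitary languages. \emph{Pacific J. Math.} 41:247--261, 1972.

\bibitem{S75} P.~J.~Slater. Leaves of trees. \emph{Congr. Numer.} 14:549--559, 1975.

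\end{thebibliography}

\end{document}
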